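\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Wt}{\widetilde{\mathbf{W}}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
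\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Poisson commutativity of the Gross--Pitaevskii energies]{A short proof that the energies of the Gross--Pitaevskii hierarchy Poisson commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the sequence of energies that Mendelson, Nahmod, Pavlovi\'c, Rosenzweig and Staffilani associated with the cubic Gross--Pitaevskii hierarchy on the line. We give an elementary proof of their theorem that these energies Poisson commute on the whole phase space. The observables are constructed by integration by parts. Their bracket is determined by its values on factorized states, and there it vanishes by a short computation with the defining recursion. The same argument shows that the flows of the energies extend the nonlinear Schr\"odinger hierarchy.
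\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main discussion}
A basic sign that a Hamiltonian equation is integrable is an infinite family of conserved quantities in involution. A standard example is the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
i\p_t\phi+\p_x^2\phi=2\kappa|\phi|^2\phi,\qquad \kappa\in\{\pm1\},
\end{equation}
solved by Zakharov and Shabat \cite{ZS}. Write $D=-i\p_x$ and $\ip{g}{f}=\int\bar g f$. For $\phi\in\Sc(\R)$, the conserved quantities $I_n$ are given by (see \cite{FT})
\begin{equation}\label{eq:w}
w_1=\phi,\qquad w_{n+1}=Dw_n+\kappa\bar\phi\sum_{m=1}^{n-1}w_mw_{n-m},\qquad I_n(\phi)=\ip{\phi}{w_n}.
\end{equation}
The symplectic gradient is defined by $dI_n[\phi](\chi)=2\Im\ip{\nabla_sI_n(\phi)}{\chi}$. The equation $\p_t\phi=\nabla_sI_n(\phi)$ is called the $n$-th NLS, and for $n=3$ it is \eqref{eq:nls}.

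The counterpart of \eqref{eq:nls} for infinitely many bosons is the Gross--Pitaevskii (GP) hierarchy
\[
i\p_t\gamma^{(k)}=\sum_{j=1}^k\Bigl([-\p_{x_j}^2,\gamma^{(k)}]+2\kappa\Tr_{k+1}[\delta(X_j-X_{k+1}),\gamma^{(k+1)}]\Bigr),\qquad k\in\N.
\]
When $\phi$ solves \eqref{eq:nls}, the hierarchy is solved by the \emph{factorized state}
\[
\iota(\phi)=\bigl(\kb{\phi^{\otimes k}}{\phi^{\otimes k}}\bigr)_{k\in\N}.
\]
Infinitely many conserved quantities for the hierarchy were found in \cite{MNPS}. Mendelson, Nahmod, Pavlovi\'c, Rosenzweig and Staffilani then gave it a Lie--Poisson structure \cite{MNPRS1}. In \cite{MNPRS2} they constructed energies $\Hc_n$, with $\Hc_3$ the GP Hamiltonian, and proved that these are in involution.\footnote{Statement numbers and comparisons refer to the arXiv versions of \cite{MNPRS1,MNPRS2}.}

Their proof is the only one we know of. It builds the observables by an induction on wave front sets, and treats their adjoints by a second induction. It then uses a Poisson manifold of mixed states to pass to a two-component NLS system. Involution for that system is obtained on a circle, from the $r$-matrix and the asymptotics of the monodromy matrix, and the period is then sent to infinity.

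\begin{ques}
Can the involution of the $\Hc_n$ be deduced directly from the recursion \eqref{eq:w}, using factorized states alone?
\end{ques}

We show that it can, and that all of the steps just listed can be dropped. We keep from \cite{MNPRS2} the plan of reducing to a one-particle identity by multilinear algebra and density, but we use none of the results of that paper.

Several ingredients have well-known sources. The determination of a bosonic operator by its expectations in product states, and the relation between single contractions and Poisson brackets, belong to the Wick calculus; see Ammari and Nier \cite[Section 2.2]{AN} and Fr\"ohlich, Knowles and Pizzo \cite{FKP}. In the present setting that relation is a case of \cite[Theorem 2.12]{MNPRS1}. The gradients of the $I_n$ obey the classical recursion of Ablowitz, Kaup, Newell and Segur \cite{AKNS}. Its generating series are formal versions of the entries of the diagonal Green's function used by Harrop-Griffiths, Killip and Vi\c{s}an \cite[Section 3]{HKV}. Deducing involution from such a recursion is the argument of Lenard and Magri \cite{Magri,PS}; see \cite{Palais,BDK} for the NLS hierarchy. We claim no novelty for these facts, and we prove each in the form needed. Our contribution is the elementary construction of the observables and the resulting short route to the theorem.

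\section{Statement of main results and blueprint of proofs}

\subsection{Review of the Poisson structure}\label{ssec:review}
We recall the definitions of \cite{MNPRS1}. Let $\Lc_k$ be the space of continuous linear maps $\Sc(\R^k)\to\Sc'(\R^k)$. Integrals against distributions denote pairings. The adjoint of $A\in\Lc_k$ is given by $\ip{g}{A^*f}=\ol{\ip{f}{Ag}}$, and $\Sym A$ is the average of $\pi A\pi^{-1}$ over the permutations $\pi$ of the variables. By the Schwartz kernel theorem, there is a unique continuous linear functional $\gamma\mapsto\Tr(A\gamma)$ on $\Sc(\R^{2k})$ with
\[
\Tr\bigl(A\kb{f}{g}\bigr)=\ip{g}{Af},\qquad\text{where }\kb{f}{g}(\ux;\ux')=f(\ux)\ol{g(\ux')}.
\]

The phase space $\G_\infty^*$ consists of all sequences $\Gamma=(\gamma^{(k)})_{k\in\N}$ of Hermitian kernels $\gamma^{(k)}(\ux;\ux')\in\Sc(\R^{2k})$ that are symmetric in $\ux$ and in $\ux'$ separately. No positivity or compatibility is assumed. For a finitely supported sequence $A=(A^{(k)})\in\bigoplus_k\Lc_k$, put $\Tr(A\cdot\Gamma)=\sum_k\Tr(A^{(k)}\gamma^{(k)})$. Applying $\Sym$ to the components of $A$ does not change this number.

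\begin{mydef}[Good mapping property]
An operator $A\in\Lc_k$ has the \emph{good mapping property} if, for each $1\le\alpha\le k$, the expression
\begin{equation}\label{eq:gmp}
\int_{\R^{k-1}}(Af)(x_1,\dots,x_k)\,g(x_1,\dots,x_{\alpha-1},x_\alpha',x_{\alpha+1},\dots,x_k)\prod_{r\ne\alpha}dx_r
\end{equation}
is a Schwartz function of $(x_\alpha,x_\alpha')$ depending continuously on $(f,g)\in\Sc(\R^k)^2$.
\end{mydef}

Suppose $A\in\Lc_\ell$ and $B\in\Lc_j$ have this property. Let $k=\ell+j-1$, $1\le\alpha\le\ell$ and $1\le\beta\le j$. Write points of $\R^k$ as $(\ux,\uy)\in\R^\ell\times\R^{j-1}$, and let $B_{\alpha,\beta}$ denote $B$ acting in the variables $(y_1,\dots,y_{\beta-1},x_\alpha,y_\beta,\dots,y_{j-1})$. The composition $A\circ_\alpha^\beta B\in\Lc_k$ is defined by
\begin{equation}\label{eq:comp}
\ip{g}{(A\circ_\alpha^\beta B)f}=\Tr(A\Phi),\qquad
\Phi(\ux;\ux')=\int_{\R^{j-1}}(B_{\alpha,\beta}f)(\ux,\uy)\,\ol{g(\ux',\uy)}\,d\uy,
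\end{equation}
the kernel $\Phi$ being Schwartz. For finitely supported sequences of such operators, set
\[
(A\circ B)^{(k)}=\sum_{\ell+j-1=k}\ \sum_{\alpha=1}^\ell\sum_{\beta=1}^jA^{(\ell)}\circ_\alpha^\beta B^{(j)},\qquad [A,B]=\Sym(A\circ B-B\circ A).
\]
On symmetric functions, this is the bracket of the Lie algebra $\G_\infty$ of finitely supported sequences of skew-adjoint bosonic operators with the good mapping property.

We call $A\in\bigoplus_k\Lc_k$ an \emph{observable} if its components are self-adjoint, commute with permutations, and have the good mapping property. Then $-iA\in\G_\infty$, and $\Hc_A(\Gamma)=\Tr(A\cdot\Gamma)$ is an admissible functional. The Lie--Poisson bracket of two such functionals is
\begin{equation}\label{eq:pb}
\{\Hc_A,\Hc_B\}(\Gamma)=i\Tr([-iA,-iB]\cdot\Gamma)=-i\Tr\bigl((A\circ B-B\circ A)\cdot\Gamma\bigr).
\end{equation}
By \cite[Proposition 2.8]{MNPRS1}, $\G_\infty^*$ is a weak Poisson manifold. In particular $\Hc_B$ has a Hamiltonian vector field $X_{\Hc_B}:\G_\infty^*\to\G_\infty^*$, which by definition satisfies
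\begin{equation}\label{eq:vf}
\Hc_A\bigl(X_{\Hc_B}(\Gamma)\bigr)=\{\Hc_A,\Hc_B\}(\Gamma)\qquad\text{for every observable }A.
\end{equation}
This framework is needed to state the results, and it is all that we take from \cite{MNPRS1}.

\subsection{Statement of main results}
The observables of \cite{MNPRS2} come from an operator version of \eqref{eq:w}. One sets $\Wt_1=(\mathrm{Id},0,0,\dots)$ and
\begin{equation}\label{eq:W}
\Wt_{n+1}^{(k)}=-i\p_{x_1}\Wt_n^{(k)}+\kappa\sum_{m=1}^{n-1}\ \sum_{\substack{\ell,j\ge1\\ \ell+j=k}}\delta(X_1-X_{\ell+1})\bigl(\Wt_m^{(\ell)}\otimes\Wt_{n-m}^{(j)}\bigr).
\end{equation}
Here $\delta(X_1-X_{\ell+1})$ is multiplication by the distribution $\delta(x_1-x_{\ell+1})$. The following three statements are \cite[Propositions 2.5--2.6, Theorem 2.7 and Theorem 2.10]{MNPRS2}.

\begin{prop}[Construction]\label{prop:W}
The recursion \eqref{eq:W} is well defined, and
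\[
\W_n=\tfrac12\Sym\bigl(\Wt_n+\Wt_n^*\bigr)
\]
is an observable for every $n\in\N$.
\end{prop}

The \emph{energies} are the functionals $\Hc_n(\Gamma)=\Tr(\W_n\cdot\Gamma)$. For example, $\W_3=(D^2,\kappa\delta(X_1-X_2),0,\dots)$ gives the GP Hamiltonian.

\begin{thm}[Involution]\label{thm:invol}
For all $n,m\in\N$ and all $\Gamma\in\G_\infty^*$,
\[
\{\Hc_n,\Hc_m\}(\Gamma)=0.
\]
\end{thm}

\begin{thm}[Factorized solutions]\label{thm:fac}
Let $J$ be a compact interval, and let $\phi\in C^\infty(J;\Sc(\R))$ solve the $n$-th NLS. Then $\Gamma=\iota(\phi)$ solves the $n$-th GP hierarchy $\p_t\Gamma=X_{\Hc_n}(\Gamma)$.
\end{thm}

The proofs rest on three observations.
\begin{enumerate}
\item The recursion \eqref{eq:W} stays among the operators whose forms are integrals of derivatives over the diagonal $x_1=\dots=x_k$. This class is visibly closed under adjoints, and integration by parts gives the good mapping property for all its members.
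\item The bracket \eqref{eq:pb} is linear in $\Gamma$, so by polarization it is determined by its values at factorized states. There it equals the NLS bracket of $I_n$ and $I_m$.
\item The recursion \eqref{eq:w} is a Riccati equation for a formal series. Solving the transpose of its linearization gives all the gradients of the $I_n$, together with a recursion that makes their brackets vanish.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:pre} contains two lemmas on factorized states. Section~\ref{sec:con} constructs the $\W_n$, and Section~\ref{sec:cor} relates them to the $I_n$. The two theorems are deduced in Sections~\ref{sec:invol} and~\ref{sec:flows}. Appendix~\ref{app:nls}, which is independent of these sections, proves the one-particle identity.

\section{Preliminaries on factorized states}\label{sec:pre}

\begin{lemma}[Polarization]\label{lem:polar}
Let $C\in\bigoplus_k\Lc_k$. If $\Tr(C\cdot\iota(\phi))=0$ for all $\phi\in\Sc(\R)$, then $\Tr(C\cdot\Gamma)=0$ for all $\Gamma\in\G_\infty^*$.
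\end{lemma}

\begin{proof}
Fix $k$, and let $P$ denote symmetrization of functions on $\R^k$. Take $\phi=\sum_{r=1}^k(s_rf_r+t_rg_r)$ with $f_r,g_r\in\Sc(\R)$ and $s_r,t_r\in\C$. Then $\sum_j\ip{\phi^{\otimes j}}{C^{(j)}\phi^{\otimes j}}$ is a polynomial in $s,t,\bar s,\bar t$ that vanishes identically, so its coefficients vanish. Only $j=k$ contributes to the coefficient of $s_1\cdots s_k\bar t_1\cdots\bar t_k$, which is
\[
(k!)^2\,\ip{P(g_1\otimes\dots\otimes g_k)}{C^{(k)}P(f_1\otimes\dots\otimes f_k)}.
\]
Products of one-variable functions span a dense subspace of $\Sc(\R^{2k})$. Hence the continuous functional $\gamma\mapsto\Tr(C^{(k)}(P\otimes P)\gamma)$ is zero. Finally, $(P\otimes P)\gamma^{(k)}=\gamma^{(k)}$ for $\Gamma\in\G_\infty^*$.
\end{proof}

Fix $\phi\in\Sc(\R)$, and write $\phi^k_\alpha[\chi]=\phi^{\otimes(\alpha-1)}\otimes\chi\otimes\phi^{\otimes(k-\alpha)}$. If $A\in\Lc_k$ has the good mapping property, define $v_\alpha(A)$ by
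\begin{equation}\label{eq:v}
\ip{\chi}{v_\alpha(A)}=\ip{\phi^k_\alpha[\chi]}{A\phi^{\otimes k}},\qquad\chi\in\Sc(\R).
\end{equation}
Then $v_\alpha(A)\in\Sc(\R)$. This is clear if $\phi=0$. Otherwise it holds because \eqref{eq:gmp}, with $f=\bar g=\phi^{\otimes k}$, equals $v_\alpha(A)(x_\alpha)\ol{\phi(x_\alpha')}$. For an observable $A$, put $v(A)=\sum_k\sum_{\alpha=1}^kv_\alpha(A^{(k)})$.

\begin{lemma}[The bracket at a factorized state]\label{lem:bracket}
For observables $A,B$ and $\chi\in\Sc(\R)$,
\begin{align}
d(\Hc_A\circ\iota)[\phi](\chi)&=2\Re\ip{v(A)}{\chi},\label{eq:dH}\\
\{\Hc_A,\Hc_B\}(\iota(\phi))&=2\Im\ip{v(A)}{v(B)}.\label{eq:pbfac}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:v} and self-adjointness,
\begin{equation}\label{eq:vadj}
\sum_{\ell}\sum_{\alpha=1}^\ell\ip{\phi^{\otimes\ell}}{A^{(\ell)}\phi^\ell_\alpha[\chi]}=\ip{v(A)}{\chi}.
\end{equation}
Differentiating $\sum_\ell\ip{\phi^{\otimes\ell}}{A^{(\ell)}\phi^{\otimes\ell}}$ in the direction $\chi$ gives \eqref{eq:vadj} plus its conjugate. This is \eqref{eq:dH}.

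For $f=g=\phi^{\otimes k}$, the kernel in the definition \eqref{eq:comp} of $A^{(\ell)}\circ_\alpha^\beta B^{(j)}$ is
\[
\Phi=\kb{\phi^\ell_\alpha[v_\beta(B^{(j)})]}{\phi^{\otimes\ell}}.
\]
Summing over $j,\beta,\ell,\alpha$ and using \eqref{eq:vadj} gives $\Tr((A\circ B)\cdot\iota(\phi))=\ip{v(A)}{v(B)}$. Now \eqref{eq:pbfac} follows from \eqref{eq:pb}.
\end{proof}

\section{The construction: contact operators}\label{sec:con}

\begin{mydef}
For multi-indices $\mu,\nu\in\N_0^k$, define $T_{\mu,\nu}\in\Lc_k$ by
\[
\ip{g}{T_{\mu,\nu}f}=\int_\R\bigl(\p^\mu f\;\ol{\p^\nu g}\bigr)(x,\dots,x)\,dx.
\]
A \emph{contact operator} is a finite complex linear combination of the $T_{\mu,\nu}$.
\end{mydef}

\begin{lemma}\label{lem:contact}
Contact operators have the following properties.
\begin{enumerate}
\item[(a)] They are preserved by adjoints, by $\Sym$, and by $T\mapsto\p_{x_1}T$.
\item[(b)] For any fixed $\alpha$, they are spanned by the $T_{\mu,\nu}$ with $\nu_\alpha=0$.
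\item[(c)] They have the good mapping property.
\item[(d)] If $T\in\Lc_\ell$ and $T'\in\Lc_j$ are contact operators, then $\delta(X_1-X_{\ell+1})(T\otimes T')$ is a well-defined contact operator. When $\nu_1=\nu_1'=0$,
\begin{equation}\label{eq:prod}
\delta(X_1-X_{\ell+1})(T_{\mu,\nu}\otimes T_{\mu',\nu'})=T_{(\mu,\mu'),(\nu,\nu')}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e_r$ be the $r$-th unit multi-index. We have $T_{\mu,\nu}^*=T_{\nu,\mu}$ and $\p_{x_1}T_{\mu,\nu}=-T_{\mu,\nu+e_1}$. Conjugation by a permutation permutes the entries of $\mu$ and $\nu$.

(b) The integral of a derivative along the diagonal is zero, so
\[
T_{\mu,\nu+e_\alpha}=-\sum_{r}T_{\mu+e_r,\nu}-\sum_{r\ne\alpha}T_{\mu,\nu+e_r}.
\]
Each use of this identity lowers the $\alpha$-th entry of the second index by one.

(c) Given $\alpha$, by (b) we may assume $T=T_{\mu,\nu}$ with $\nu_\alpha=0$. Then \eqref{eq:gmp} is the function
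\[
(x,x')\mapsto(\p^\mu f)(x,\dots,x)\,(\p^\nu g)(x,\dots,x,x',x,\dots,x),
\]
with $x'$ in position $\alpha$. It is the restriction of $\p^\mu f\otimes\p^\nu g$ to a two-dimensional linear subspace of $\R^{2k}$. So it is Schwartz, and it depends continuously on $(f,g)$.

(d) By (b) and bilinearity it suffices to prove \eqref{eq:prod}. Use the linear coordinates
\[
z_1=x_1,\qquad z_r=x_r-x_1\quad(2\le r\le\ell+1),\qquad z_r=x_r-x_{\ell+1}\quad(\ell+2\le r\le\ell+j).
\]
The Jacobian is $1$, and $\p_{z_r}=\p_{x_r}$ for $r\ne1,\ell+1$. Put $\rho=(\nu,\nu')$, so that $\rho_1=\rho_{\ell+1}=0$. Let $h(s,t)=(\p^{(\mu,\mu')}f)(s,\dots,s,t,\dots,t)$, with $s$ repeated $\ell$ times. Then
\[
(T_{\mu,\nu}\otimes T_{\mu',\nu'})f=h(z_1,z_1+z_{\ell+1})\prod_{r\ne1,\ell+1}(-1)^{\rho_r}\delta^{(\rho_r)}(z_r).
\]
The variable $z_{\ell+1}$ occurs only in the smooth factor $h$. The product with $\delta(x_1-x_{\ell+1})=\delta(z_{\ell+1})$ is therefore a smooth function times a tensor product of distributions in separate variables.\footnote{In \cite{MNPRS2} the product is understood in H\"ormander's sense \cite[Theorem 8.2.10]{Hor}. That product is coordinate invariant, commutes with multiplication by smooth functions, and is the tensor product for distributions in separate variables. It thus exists here and is the one computed.} It equals
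\[
h(z_1,z_1)\prod_{r\ne1}(-1)^{\rho_r}\delta^{(\rho_r)}(z_r)=T_{(\mu,\mu'),\rho}f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
The one-particle identity is $T_{0,0}$. By (a), (d) and induction, each $\Wt_n^{(k)}$ is a contact operator, and it is zero for $k>n$. By (a), each $\W_n^{(k)}$ is a contact operator too, so it has the good mapping property by (c). It is self-adjoint and commutes with permutations by its definition.
\end{proof}

\section{The correspondence: \texorpdfstring{$\W_n$ and $I_n$}{Wn and In}}\label{sec:cor}

Proposition~\ref{prop:nls} in the appendix shows that $I_n$ is real-valued, and that for each $\phi$ there are functions $b_n\in\Sc(\R)$ with
\begin{equation}\label{eq:b}
dI_n[\phi](\chi)=2\Re\ip{b_n}{\chi},\qquad\Im\ip{b_n}{b_m}=0.
\end{equation}

\begin{lemma}\label{lem:cor}
For all $\phi\in\Sc(\R)$ and $n\in\N$, we have $\Hc_n(\iota(\phi))=I_n(\phi)$ and $v(\W_n)=b_n$.
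\end{lemma}

\begin{proof}
For contact operators $T\in\Lc_\ell$ and $T'\in\Lc_j$,
\[
v_1(\mathrm{Id})=\phi,\qquad v_1(-i\p_{x_1}T)=Dv_1(T),\qquad v_1\bigl(\delta(X_1-X_{\ell+1})(T\otimes T')\bigr)=\bar\phi\,v_1(T)\,v_1(T').
\]
The first two rules are immediate from \eqref{eq:v}. The third follows from Lemma~\ref{lem:contact}(b) and \eqref{eq:prod}, because
\[
v_1(T_{\mu,\nu})=\prod_{r\ge1}\p_x^{\mu_r}\phi\ \prod_{r\ge2}\p_x^{\nu_r}\bar\phi\qquad\text{when }\nu_1=0.
\]
Applying $v_1$ to \eqref{eq:W} and summing over $k$ therefore gives the recursion \eqref{eq:w}. Hence $\sum_kv_1(\Wt_n^{(k)})=w_n$, and taking $\chi=\phi$ in \eqref{eq:v} yields $\Tr(\Wt_n\cdot\iota(\phi))=I_n(\phi)$. This number is real, so it is unchanged by taking the adjoint of $\Wt_n$, as well as by $\Sym$. This proves the first claim. Comparing \eqref{eq:dH} with \eqref{eq:b} proves the second.
\end{proof}

\section{The involution}\label{sec:invol}

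\subsection{Proof of Theorem~\ref{thm:invol}}
By \eqref{eq:pbfac}, Lemma~\ref{lem:cor} and \eqref{eq:b},
\[
\{\Hc_n,\Hc_m\}(\iota(\phi))=2\Im\ip{b_n}{b_m}=0\qquad\text{for every }\phi\in\Sc(\R).
\]
By \eqref{eq:pb} and Lemma~\ref{lem:polar}, applied to $C=[\W_n,\W_m]$, the bracket vanishes on all of $\G_\infty^*$.\qed

\subsection{Nontriviality}
For $n\ge2$, the energy $\Hc_n$ is not a Casimir. Indeed, $\W_n^{(1)}=D^{n-1}$. Take $A=(x,0,\dots)$, where $x$ acts by multiplication, and $\Gamma=(\kb{f}{f},0,\dots)$. Then
\[
\{\Hc_A,\Hc_n\}(\Gamma)=-i\ip{f}{(xD^{n-1}-D^{n-1}x)f}=(n-1)\ip{f}{D^{n-2}f}.
\]
This is positive if $f\ne0$ has Fourier support in $(0,\infty)$.

\begin{remark}
The restriction $n\ge2$ is necessary, although it is not made in \cite[Section 7.4]{MNPRS2}. We have $A^{(\ell)}\circ_\alpha^1\mathrm{Id}=A^{(\ell)}$, while $\mathrm{Id}\circ_1^\alpha A^{(\ell)}$ is a conjugate of $A^{(\ell)}$ by a permutation. So $[A,\W_1]=0$ for every $A$, and $\Hc_1$ is a Casimir.
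\end{remark}

\section{The equations of motion}\label{sec:flows}

\begin{proof}[Proof of Theorem~\ref{thm:fac}]
The curve $\Gamma=\iota(\phi)$ is smooth, by multilinearity. By \eqref{eq:b}, the $n$-th NLS reads $\p_t\phi=-ib_n$. Fix a time. For any observable $A$, Lemmas~\ref{lem:bracket} and~\ref{lem:cor} give
\[
\Hc_A(\p_t\Gamma)=2\Re\ip{v(A)}{-ib_n}=2\Im\ip{v(A)}{v(\W_n)}=\{\Hc_A,\Hc_n\}(\Gamma).
\]
By \eqref{eq:vf}, the element $R=\p_t\Gamma-X_{\Hc_n}(\Gamma)$ of $\G_\infty^*$ satisfies $\Hc_A(R)=0$. Now let $A^{(k)}$ be the integral operator with kernel $R^{(k)}$, and let the other components of $A$ vanish. This is an observable, since the kernel is Schwartz, Hermitian and symmetric. We obtain $0=\Hc_A(R)=\|R^{(k)}\|_{L^2}^2$. As $k$ is arbitrary, $R=0$.
\end{proof}

\appendix

\section{NLS Poisson commutativity from the recursion}\label{app:nls}

\begin{prop}\label{prop:nls}
The functionals $I_n$ are real-valued. For each $\phi\in\Sc(\R)$, there are $b_n\in\Sc(\R)$ such that \eqref{eq:b} holds for all $n,m\in\N$ and $\chi\in\Sc(\R)$.
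\end{prop}

\begin{proof}
We use formal series in $\lambda^{-1}$ with Schwartz coefficients. All operations are performed coefficient by coefficient, so no question of convergence arises.

\medskip
\noindent\textbf{Step I: the gradients.}
For $w=\sum_{n\ge1}\lambda^{-n}w_n$, the recursion \eqref{eq:w} says that
\begin{equation}\label{eq:ric}
Dw=\lambda w-\phi-\kappa\bar\phi w^2.
\end{equation}
Let $\dot w$ be the derivative of $w$ along $\phi+s\chi$, $s\in\R$, at $s=0$. Then
\begin{equation}\label{eq:lin}
(\lambda-D-2\kappa\bar\phi w)\dot w=\chi+\kappa w^2\bar\chi.
\end{equation}
Define $a=\sum_{n\ge1}\lambda^{-n}a_n$ by the transposed equation
\begin{equation}\label{eq:a}
(\lambda+D-2\kappa\bar\phi w)a=\bar\phi.
\end{equation}
This gives $a_1=\bar\phi$ and expresses $a_{n+1}$ in terms of $a_1,\dots,a_n$. Set
\[
q=aw=\sum_{n\ge1}\lambda^{-n}q_n,\qquad b=(1+\kappa q)w=\sum_{n\ge1}\lambda^{-n}b_n.
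\]
All of $a_n,b_n,q_n$ are Schwartz functions. Multiplying \eqref{eq:lin} by $a$ and integrating by parts gives $\int\bar\phi\dot w=\int a(\chi+\kappa w^2\bar\chi)$. Therefore
\begin{equation}\label{eq:dI}
dI_n[\phi](\chi)=\int(\bar\chi w_n+\bar\phi\dot w_n)=\int(a_n\chi+b_n\bar\chi).
\end{equation}

\medskip
\noindent\textbf{Step II: their recursion.}
By \eqref{eq:ric}, \eqref{eq:a} and the product rule,
\begin{align*}
Dq&=a(\lambda w-\phi-\kappa\bar\phi w^2)+w(\bar\phi-\lambda a+2\kappa\bar\phi wa)=\bar\phi b-\phi a,\\
Db&=(1+\kappa q)(\lambda w-\phi-\kappa\bar\phi w^2)+\kappa w(\bar\phi b-\phi a)=\lambda b-\phi-2\kappa q\phi.
\end{align*}
Comparing coefficients here and in \eqref{eq:a}, we get $b_1=\phi$ and, for $n\ge1$,
\begin{equation}\label{eq:akns}
b_{n+1}=Db_n+2\kappa q_n\phi,\qquad a_{n+1}=-Da_n+2\kappa q_n\bar\phi,\qquad Dq_n=\bar\phi b_n-\phi a_n.
\end{equation}
We claim that $a_n=\ol{b_n}$. This is true for $n=1$. If it holds for some $n$, the last equation in \eqref{eq:akns} becomes
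\begin{equation}\label{eq:q}
\p_xq_n=-2\Im(\bar\phi b_n).
\end{equation}
Since $q_n$ vanishes at infinity, it is then real, and the first two equations give $a_{n+1}=\ol{b_{n+1}}$. So the claim and \eqref{eq:q} hold for all $n$, and \eqref{eq:dI} is the first identity in \eqref{eq:b}. In particular $dI_n$ is real-valued. As $I_n(0)=0$, so is $I_n$.

\medskip
\noindent\textbf{Step III: involution.}
Let $P_{n,m}=\Im\ip{b_n}{b_m}=-P_{m,n}$. By \eqref{eq:akns} and \eqref{eq:q},
\[
P_{n+1,m}=\Im\ip{Db_n}{b_m}-\kappa\int q_n\,\p_xq_m.
\]
By integration by parts, both terms on the right change sign when $n$ and $m$ are exchanged. Hence $P_{n+1,m}=-P_{m+1,n}=P_{n,m+1}$. Iterating, and using \eqref{eq:q} once more,
\[
P_{n,m}=P_{1,n+m-1}=\int\Im(\bar\phi\,b_{n+m-1})=-\frac12\int\p_xq_{n+m-1}=0.\qedhere
\]
\end{proof}

\begin{ex}
We have $q_1=0$, $q_2=|\phi|^2$ and $q_3=\bar\phi D\phi-\phi D\bar\phi$. So \eqref{eq:akns} gives
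\[
b_2=D\phi,\qquad b_3=D^2\phi+2\kappa|\phi|^2\phi,\qquad b_4=D^3\phi+6\kappa|\phi|^2D\phi.
\]
The equation $\p_t\phi=-ib_3$ is \eqref{eq:nls}, and $\p_t\phi=-ib_4$ is the complex modified KdV equation $\p_t\phi=\p_x^3\phi-6\kappa|\phi|^2\p_x\phi$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AKNS}
{\sc M.~J. Ablowitz, D.~J. Kaup, A.~C. Newell, and H.~Segur}, {\em The inverse scattering transform-Fourier analysis for nonlinear problems}, Stud. Appl. Math., 53 (1974), pp.~249--315.

\bibitem{AN}
{\sc Z.~Ammari and F.~Nier}, {\em Mean field limit for bosons and infinite dimensional phase-space analysis}, Ann. Henri Poincar\'e, 9 (2008), pp.~1503--1574; arXiv:0711.4128.

\bibitem{BDK}
{\sc A.~Barakat, A.~De~Sole, and V.~G. Kac}, {\em Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math., 4 (2009), pp.~141--252; arXiv:0907.1275.

\bibitem{FT}
{\sc L.~D. Faddeev and L.~A. Takhtajan}, {\em Hamiltonian methods in the theory of solitons}, Classics in Mathematics, Springer, Berlin, 2007.

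\bibitem{FKP}
{\sc J.~Fr\"ohlich, A.~Knowles, and A.~Pizzo}, {\em Atomism and quantization}, J. Phys. A, 40 (2007), pp.~3033--3045.

\bibitem{HKV}
{\sc B.~Harrop-Griffiths, R.~Killip, and M.~Vi\c{s}an}, {\em Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi, 12 (2024), e6; arXiv:2003.05011.

\bibitem{Hor}
{\sc L.~H\"ormander}, {\em The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem{Magri}
{\sc F.~Magri}, {\em A simple model of the integrable Hamiltonian equation}, J. Math. Phys., 19 (1978), pp.~1156--1162.

\bibitem{MNPRS1}
{\sc D.~Mendelson, A.~R. Nahmod, N.~Pavlovi\'c, M.~Rosenzweig, and G.~Staffilani}, {\em A rigorous derivation of the Hamiltonian structure for the nonlinear Schr\"odinger equation}, Adv. Math., 365 (2020), 107054; arXiv:1908.03847.

\bibitem{MNPRS2}
{\sc D.~Mendelson, A.~R. Nahmod, N.~Pavlovi\'c, M.~Rosenzweig, and G.~Staffilani}, {\em Poisson commuting energies for a system of infinitely many bosons}, Adv. Math., 406 (2022), 108525; arXiv:1910.06959.

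\bibitem{MNPS}
{\sc D.~Mendelson, A.~R. Nahmod, N.~Pavlovi\'c, and G.~Staffilani}, {\em An infinite sequence of conserved quantities for the cubic Gross--Pitaevskii hierarchy on $\R$}, Trans. Amer. Math. Soc., 371 (2019), pp.~5179--5202.

\bibitem{Palais}
{\sc R.~S. Palais}, {\em The symmetries of solitons}, Bull. Amer. Math. Soc., 34 (1997), pp.~339--403.

\bibitem{PS}
{\sc J.~Praught and R.~G. Smirnov}, {\em Andrew Lenard: a mystery unraveled}, SIGMA, 1 (2005), 005; arXiv:nlin/0510055.

\bibitem{ZS}
{\sc V.~E. Zakharov and A.~B. Shabat}, {\em Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media}, Zh. Eksp. Teor. Fiz., 61 (1971), pp.~118--134.

\end{thebibliography}
\end{document}
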